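\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\e}{\varepsilon}

\title{Finiteness of non--collapsed cone structures on hyperbolic knots and links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that only finitely many hyperbolic links occur as singular sets of hyperbolic, Euclidean or spherical cone--manifolds with cone angles at most $2\pi-\e$, diameter at most $1/\e$ and volume at least $\e$. This was known for cone angles at most $\pi$. As a consequence, a lower bound on the normalised Euclidean volume and an upper bound on the normalised diameter leave only finitely many hyperbolic knots, whatever the cone angle below $2\pi$.
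\end{abstract}

\maketitle

\section{Introduction}

Cone--manifolds connect the complete hyperbolic structure on a knot complement with the other geometries of constant curvature. When the cone angle grows, a hyperbolic cone structure may shrink and converge, after rescaling, to a Euclidean one \cite{Porti-1998}. If $X$ is a Euclidean cone--manifold whose singular set is a knot of length $\ell$, its \textit{normalised Euclidean volume} is
$$\vol X=\frac{\Vol X}{\ell^3}.$$
Abrosimov, Kolpakov and Mednykh \cite{AKM} proved that this number is algebraic whenever $X$ is such a limit, and observed that it separates some manifolds of equal hyperbolic volume. One would like to know how much topology it controls. For hyperbolic volume the answer is the finiteness theorem of J{\o}rgensen and Thurston \cite{Thurston-notes}.

For cone angles at most $\pi$ there is a satisfactory theory. In a non--collapsed cone--manifold, distinct strands of the singular link then stay a definite distance apart. This underlies the compactness theorems of Kojima \cite{Kojima} and of Boileau, Leeb and Porti \cite{BLP}, which imply that only finitely many topological types occur. We refer to \cite{Weiss} for applications to rigidity, and to \cite{Cooper-Porti} for complete non--compact Euclidean cone--manifolds with larger angles.

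Beyond $\pi$ the strands can come arbitrarily close together, and the compactness theorems are no longer available. Perelman's stability theorem \cite{Kapovitch} still leaves finitely many underlying manifolds, but it says nothing about the link. Indeed, a bundle of nearly parallel strands is seen in the limit as a single line, and it might hide an arbitrarily long braid.

The main result of the present paper is that it cannot. Finiteness holds for all cone angles bounded away from $2\pi$, in all three geometries. In the Euclidean case it gives a finiteness theorem for the normalised volume, with no restriction on the angle other than $\alpha<2\pi$. That theorem also assumes a bound on $\diam X/\ell$. We do not know whether this bound can be dropped for knots in $\mathbb{S}^3$. Our proofs give no explicit estimates.

In the proof we regard nearly parallel strands as the world lines of point particles on a flat cone surface, as in \cite{DJH}. A cluster of such particles has an exactly conserved energy $E$, namely the sum of the angle defects of its strands minus the rotation angle of the holonomy around it. Its size is measured by an area $A$, which is the Hermitian form of Thurston \cite{Thurston-shapes}. We prove an analogue $A''=2E$ of the Lagrange--Jacobi identity. Thus a cluster contracts, rebounds once, and then expands homothetically, and it can braid only during the rebound. The induction over subclusters is in the spirit of the collision estimates for hard balls \cite{BFK}, and the decomposition into necks follows a familiar scheme, cf.\ \cite{CN}.

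The result may be viewed as a version, for cone--manifolds together with their singular links, of Cheeger's finiteness theorem \cite{Cheeger}.

\section{Euclidean volumes and finiteness}

Below, $M$ is a closed orientable $3$--manifold, and a link in $M$ is hyperbolic if its complement has a complete hyperbolic metric of finite volume. The singular link of a hyperbolic cone--manifold always has this property \cite{Kojima}. The \textit{defect} of a component with cone angle $\alpha$ is $\delta=2\pi-\alpha$. Pairs are counted up to homeomorphism.

\begin{theorem}\label{main}
For every $\e>0$ there are only finitely many pairs $(M,\Sigma)$, with $\Sigma$ a hyperbolic link, that carry a cone structure $X$ of constant curvature $\kappa\in[-1,1]$ with singular set $\Sigma$, such that all cone angles are at most $2\pi-\e$, $\diam X\le 1/\e$ and $\Vol X\ge\e$.
\end{theorem}

\begin{theorem}\label{euclid}
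For every $\e>0$ there are only finitely many pairs $(M,\Sigma)$, with $\Sigma$ a hyperbolic knot, that carry a Euclidean cone structure $X$ of cone angle $\alpha<2\pi$ with $\vol X\ge\e$ and $\diam X\le \ell/\e$. Only finitely many cone angles occur for these structures.
\end{theorem}

A cone metric with angles below $2\pi$ can be smoothed in an arbitrarily thin tube around $\Sigma$, keeping the sectional curvature at least $-2$, and non--negative if $\kappa=0$. An arc of $\Sigma$ of defect $\delta$ and length $l$ then contributes $2\delta l$, in the limit, to the integral of the scalar curvature $\mathrm{Sc}$. Petrunin \cite{Petrunin} bounds the integral of $\mathrm{Sc}$ over a unit ball by a constant that depends only on the dimension and the lower curvature bound. Hence, under the hypotheses of Theorem~\ref{main},
\begin{equation}\label{length}
\operatorname{length}\,(\Sigma\cap B(x,r))\le C(\e)\,r\qquad (r\le 1).
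\end{equation}
The normal exponential map of any one component of $\Sigma$ is onto, so its length and its cone angle are bounded below in terms of $\e$. Together with \eqref{length}, this bounds the number of components.

\begin{proof}[Proof of Theorem~\ref{euclid}, assuming Theorem~\ref{main}]
Normalise $\ell=1$. For the first claim it suffices to bound $\delta$ from below. If $\delta\to0$ along a sequence, smoothing gives non--flat metrics of non--negative curvature, with diameter bounded above, volume bounded below and $\int\mathrm{Sc}\to0$. By Simon \cite{Simon}, their Ricci flows exist for a uniform time, with $|\mathrm{Rm}|\le C/t$ and a uniform lower bound on volume. The curvature stays non--negative, so the diameter does not increase and
$$\frac{d}{dt}\int\mathrm{Sc}=\int\bigl(2|\mathrm{Ric}|^2-\mathrm{Sc}^2\bigr)\le0.$$
At a fixed positive time a subsequence therefore converges smoothly to a flat manifold. But every metric of non--negative curvature on a closed flat manifold is flat, a contradiction.

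Now fix the knot. Consider the semi--algebraic set of representations of its group into $\mathrm{Isom}^+(\R^3)$ for which the meridian is a non--trivial rotation, by an angle $\alpha$, and the longitude translates its axis by some $\ell\neq0$. Along a smooth path in this set, the translational part and the derivative of the rotational part are two cohomology classes with coefficients in $\mathfrak{so}(3)\cong\R^3$. By Poincar\'e duality their restrictions to the boundary torus have zero intersection, which reads $\ell\dot\alpha=0$. So $\cos\alpha$ is constant on each of the finitely many components of the set.
\end{proof}

We next reduce Theorem~\ref{main} to a count. Let $\widetilde X$ be the universal cover of $X\setminus\Sigma$, with deck group $\Gamma$. Cut the unit normal bundle of each component of $\Sigma$, which is a torus, into one rectangle with coordinates arc length and parallel angle. Follow each normal geodesic from this rectangle for as long as it is a shortest path to $\Sigma$. The lifts to $\widetilde X$ of these families of segments are called \textit{tiles}. They cover $\widetilde X$, and $\Gamma$ permutes them freely. For $U\subset X$, let $N(U)$ be the number of $\Gamma$--orbits of ordered pairs of tiles that have a common point above $U$. Clearly $N(U\cup U')\le N(U)+N(U')$.

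\begin{lemma}
Only finitely many pairs $(M,\Sigma)$, with $\Sigma$ hyperbolic, carry a cone structure with $N(X)$ below a given bound.
\end{lemma}

\begin{proof}
Remove a thin tube around $\Sigma$, and choose one tile in each orbit so that their union $P$ is connected. The set $S=\{\gamma:\gamma P\cap P\neq\emptyset\}$ has at most $N(X)$ elements and contains a conjugate of each meridian. It does not change if $P$ is replaced by a small open neighbourhood. By Macbeath's theorem \cite[I.8.10]{BH}, $\Gamma$ is generated by $S$, with defining relations of the form $s_1s_2=s_3$. So there are finitely many possibilities for $\Gamma$ with its meridians, and by Mostow--Prasad rigidity they determine the pair.
\end{proof}

It remains to bound $N(X)$ in terms of $\e$. This occupies the next three sections.

\section{Necks and clusters}

\subsection{Conventions}

Suppose that $N(X_n)\to\infty$ for a sequence as in Theorem~\ref{main}, and let $X$ be its ultraproduct. This is a device for handling many scales at once. Numbers are now hyperreal, and an object is \textit{internal} if it is given by a sequence. We must show that $N(X)$ is finite.

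We write $a=O(b)$ if $a/b$ is finite, and $a=o(b)$ or $a\ll b$ if it is infinitesimal. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$, and $a\approx b$ if $a=(1+o(1))b$. An internal property of all standard numbers holds up to some infinite number (\textit{overspill}). Dually:
\begin{itemize}
\item[(U)] If an internal function $m(s)$ is finite for all infinite $s$ below some infinite bound, then it is finite for some finite $s\geq 1$.
\end{itemize}
Indeed, the internal set $\{s: m(s)\le s\}$ contains all these infinite $s$. In the same way, a function that is finite for all sufficiently large infinitesimals is finite at some positive non--infinitesimal argument.

A subset of $\widetilde X$ is \textit{tame} if it meets finitely many tiles. Its projection then has finite $N$. Since tiles are unions of shortest paths, we have the following rule.
\begin{itemize}
\item[(R)] If every lifted shortest path from a point of $W$ to $\Sigma$ meets $W'$, then every tile that meets $W$ meets $W'$.
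\end{itemize}

For $x\in X$ and $0<r\le1$, the \textit{picture} $Y(x,r)$ is the pointed ultralimit of $(X/r,x)$. Put $\Theta(x,r)=\Vol B(x,r)/(\frac43\pi r^3)$. By the Bishop--Gromov inequality, $\Theta$ has a standard positive lower bound, and for $r\ll1$ it is non--increasing in $r$ up to infinitesimals. So every picture is a $3$--dimensional Alexandrov space, non--negatively curved if $r\ll1$, and volumes converge \cite{BGP}. It is a topological manifold by the stability theorem \cite{Kapovitch}. The \textit{density} at a point of a picture is the limit of the volume ratios of small balls.

Let $\Sigma_Y$ be the limit of $\Sigma$ in a picture $Y$. Away from $\Sigma_Y$ the curvature is constant and the convergence is smooth. On $\Sigma_Y$ the density is at most $1-\e/2\pi$. Thus $\Sigma_Y$ is exactly the set of points of density less than $1$.

If $r\ll1$ and $Y$ is a cone $C(D)$ or a product $D\times\R$, it follows that $\Sigma_Y$ is a union of rays or of vertical lines. By the Gauss--Bonnet formula there are finitely many. In the first case $D$ is a sphere with a spherical cone metric. In the second, $D$ has quadratic area growth, so it is a plane with a flat cone metric whose total defect is at most $2\pi-c(\e)$, where $c(\e)>0$.

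\subsection{Necks}

Fix $p\in X$ and put $\tau=d(p,\cdot)$. We call $\tau$ \textit{time}. An interval $[a,b]$ is a \textit{neck} at $p$ if $\Theta(p,a')\approx\Theta(p,b')$ for some $a'\ll a$ and $b\ll b'\ll 1$. It remains a neck if its ends are changed by finite factors.

\begin{lemma}
Let $[a,b]$ be a neck and $t\in[a,b]$. Then $Y(p,t)$ is a cone with vertex $p$. If $\tau(z)=t$ and $r\ll t$, then $Y(z,r)$ is a product $D\times\R$, with height function the limit of $(\tau-t)/r$. The set $\Sigma\cap\{a\le\tau\le b\}$ consists of finitely many arcs $\sigma_i(t)$, parametrised by $t=\tau$ with speed $\approx1$.
\end{lemma}

\begin{proof}
The volume ratio about $p$ is constant in $Y(p,t)$, so this picture is a metric cone \cite{CC}. Hence for each $z$ with $\tau(z)=t$ there is a point $q$, with $d(z,q)=t$, such that the comparison angle at $z$ between $p$ and $q$ is $\approx\pi$. Toponogov's theorem and the splitting theorem give the second claim.

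If $z\in\Sigma$, its space of directions is the suspension of a circle of length at most $2\pi-\e$. Two directions at distance $\approx\pi$ are therefore infinitesimally close to opposite poles. So $\tau$ is strictly monotone along $\Sigma$, with derivative $\approx\pm1$. The number of arcs is finite by \eqref{length}.
\end{proof}

The arcs $\sigma_i$ are the \textit{strands} of the neck, and $\delta_i$ denotes the defect of $\sigma_i$.

\subsection{Clusters and shells}

Let $I$ be a non--empty set of strands, and fix $\sigma\in I$. Put
$$R(t)=\max_{i,i'\in I}d(\sigma_i(t),\sigma_{i'}(t)),\qquad S(t)=\min\Bigl\{t,\ \min_{i\in I,\,i'\notin I}d(\sigma_i(t),\sigma_{i'}(t))\Bigr\}.$$
Let $K\geq 1000$ be a standard constant, to be chosen shortly. We say that $I$ is a \textit{cluster} on an internal closed interval $J$ if $R(t)\ll t$ and $S(t)\ge K^3R(t)$ for all $t\in J$. Its \textit{tube} is the set of points $x$ with $t=\tau(x)\in J$ and $d(x,\sigma(t))\le S(t)/K$. Its \textit{shell} is the set of non--singular points of the tube with $d(x,\sigma(t))\ge KR(t)$.

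Let $x$ be in the shell and $r=d(x,\sigma(t))$. In $Y(x,r)$ the strands of $I$ lie within $1/K$ of $\sigma$, and the others are at distance at least of order $K$. As $K\to\infty$, such spaces can only converge to a non--collapsed product with a single singular line. That is the model $C_\beta\times\R$, where $C_\beta$ is a flat cone of angle $\beta$.

We can therefore fix $K=K(\e)$ with the following property. The part of $Y(x,r)$ within distance $100$ of $x$, and at distance at least $1/100$ from $\sigma$, is isometric to a region of some $C_\beta\times\R$. Moreover, the polar radius is within $1/1000$ of the distance to $\sigma$.

In particular, the loops in $\{|\tau-t|<r/4,\ r/2<d(\cdot,\sigma(t))<2r\}$ are homotopic in $X\setminus\Sigma$ to the powers of one loop, which goes once around $I$. Its class does not change when $(t,r)$ varies slightly. These statements are internal, so the class is the same throughout the shell. Its holonomy is a screw motion, whose axis we call the \textit{axis of $I$}.

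The developing map gives cylindrical coordinates about this axis on the infinite cyclic cover of the shell, and of the shell enlarged by a factor of $10$. The deck transformation increases the angular coordinate $\varphi$ by a constant $2\pi-\Delta_I$. We define the \textit{energy} of the cluster by
$$E_I=\sum_{i\in I}\delta_i-\Delta_I.$$
It does not depend on time, and it vanishes for a single strand.

A \textit{sector} is a subset of the cyclic cover on which $\varphi$ has a finite bound. We regard it as a subset of $\widetilde X$. Along a geodesic segment in the shell, $\varphi$ varies by at most $\pi$, so such a segment lifts to a sector.

\section{The area law}

\subsection{A Hermitian form}

Let $\Delta_1,\dots,\Delta_k>0$ have sum less than $2\pi$, and put $\Delta_{[j]}=\Delta_1+\dots+\Delta_j$. For $c\in\mathbb{C}^k$, let $c_{[j]}$ be the centre of the product of the rotations through $-\Delta_1,\dots,-\Delta_j$ about $c_1,\dots,c_j$. Put
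$$H(c)=\sum_{j=2}^k\mu_j\,|c_j-c_{[j-1]}|^2,\qquad \mu_j=\frac{\sin(\Delta_{[j-1]}/2)\,\sin(\Delta_j/2)}{\sin(\Delta_{[j]}/2)}>0.$$
This is a non--negative Hermitian form, and it vanishes only if all $c_j$ are equal.

Suppose that a neighbourhood of the boundary of a flat cone disc $D_0$ is isometric to a neighbourhood of a simple closed curve around the tip of a cone. The \textit{deficit} $\df D_0$ is the area enclosed by the curve in the cone, minus the area of $D_0$. Let $D_0$ be the union of a flat $k$--holed disc and of discs $D_1,\dots,D_k$ of the same kind. Let $c_j$ be the centres of the holonomies of standard generators going around the $D_j$. Then
\begin{equation}\label{deficit}
\df D_0=H(c)+\sum_j\df D_j
\end{equation}
(cf.\ \cite{Thurston-shapes}). To see this, replace each $D_j$ by the tip of its cone. By Stokes' formula, the area of the new disc is the signed area of any equivariant map to the plane that agrees with the developing map near the boundary and sends the cone points to the centres of their holonomies. For $k=2$ the deficit is twice the area of the triangle $c_1c_2c_{[2]}$, that is, $\mu_2|c_1-c_2|^2$. In general, choose a map that merges the cone points one at a time.

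Now let $I$ be a cluster with $|I|\ge2$, and look at time $t$ in the picture $D\times\R$ at scale $R=R(t)$. The strands of $I$ give $k\ge2$ cone points of $D$, and so fall into \textit{groups} $I_1,\dots,I_k$. Each group is a cluster near time $t$. We use the index $j$ for the quantities attached to $I_j$.

Let $D_0\subset D$ be the disc bounded by the circle of polar radius $10K$, and set $A(t)=R(t)^2\,\df D_0$. For $|I|=1$ set $A=0$. Choose generators along shortest paths from a suitable cone point to the others, so that $\max|c_j-c_1|=1$. Then \eqref{deficit} gives
\begin{equation}\label{AR}
C^{-1}R(t)^2\le A(t)\le C\,R(t)^2,\qquad C=C(\e).
\end{equation}

Use projective coordinates near $\sigma(t)$, so that geodesics are straight. On any infinitesimal ball the metric is then Euclidean up to a factor $1+o(1)$. Let the axis of $I_1$ be vertical, and write the axis of $I_j$ as $\{(c_j+zw_j,\,z):z\in\R\}$. Here $c_j=O(R)$ and $w_j=o(1)$ are complex numbers, and the translation lengths along the axes are $o(R)$. We claim that
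\begin{equation}\label{energy}
E_I=\sum_jE_j+(1+o(1))\,H(w)+O(R^2).
\end{equation}
Up to errors $O(R^2)$, which come from $\kappa$, the rotational parts of the screw motions multiply as in Euclidean space. Two rotations through $\Delta_1$ and $\Delta_2$, about axes at an angle $\vartheta$, have a product whose angle $\Delta$ satisfies
$$\cos\tfrac{\Delta}{2}=\cos\tfrac{\Delta_1}{2}\cos\tfrac{\Delta_2}{2}-\sin\tfrac{\Delta_1}{2}\sin\tfrac{\Delta_2}{2}\cos\vartheta .$$
So $\Delta_1+\Delta_2-\Delta\approx\mu_2\vartheta^2$. To first order, these rotations act on slopes as planar rotations about $w_1$ and $w_2$, so the axis of the product has slope $w_{[2]}+o(|w|)$. Iterating, we get \eqref{energy}.

By induction on $|I|$, it follows that $E_I$ is infinitesimal and $E_I\ge-O(R^2)$. Hence all of $|E_j|$ and $|w_j|^2$ are $O(|E_I|+R^2)$.

The following proposition is the core of the paper.

\begin{proposition}\label{tube}
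Let $I$ be a cluster on $J$, of energy $E$.
\begin{enumerate}
\item There is a non--negative polynomial $q$ of degree at most two, whose coefficient of $t^2$ is $E+o(|E|)+O(\min_JR^2)$, such that $A(t)\approx q(t)$ for all $t\in J$.
\item Every sector of the shell is tame, and the tube has finite $N$.
\end{enumerate}
\end{proposition}

All times in a neck are infinitesimal. So part (1) and \eqref{AR} give
\begin{equation}\label{speed}
R(t)\le C(\e)\bigl(R(t_1)+|E|^{1/2}\,|t-t_1|\bigr)\qquad(t,t_1\in J).
\end{equation}

\subsection{Pencils of geodesics}

We shall sweep out the space between the groups by geodesics. Fix a time $t_1$ and consider one of two situations.

In the first, $I$ is a cluster with $|I|\ge2$, we put $h_1=R(t_1)$, and $D_0$ is as above. In the second, $I$ is the set of all strands, $h_1=t_1$, and $D_0=D$ is the link of the cone $Y(p,t_1)$. The groups $I_j$ are then formed by the strands on each singular ray. They are clusters near time $t_1$.

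Let $F$ be $D_0$ with a disc of radius $\eta$ removed around each cone point. Here $\eta$ is standard, and much smaller than $1/K$ times the distances between the cone points. Choose an embedding $e\colon F\to X$ which, at scale $h_1$, is infinitesimally $C^\infty$--close to the cross--section at time $t_1$. For a unit vector field $u$ along $e$ we define the \textit{pencil}
$$G(f,r)=\exp_{e(f)}(r\,u(f)).$$
The field $u$ is obtained by gluing local fields, given in finitely many developing charts, with a standard partition of unity. There are three cases, each with a range for $r$ and a scale $h=h(r)$.

\begin{itemize}
\item[(W)] \textit{Window.} We are in the first situation, and $V$ is an infinitesimal with $V^2\ge|E|$ and $V\gg h_1$. Then $w_j=O(V)$, so the vertical fields of different charts differ by $O(V)$. We glue them. Here $h=h_1$ and $|r|\le\omega h_1/V$, for a small standard $\omega>0$.
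\item[(H)] \textit{Homothetic expansion.} In addition, $V^2\approx E$, all $E_j$ are $o(E)$, and the axes of all groups pass within $o(h_1)$ of one point $O$ at distance $T\asymp h_1/V$. Each standard holonomy then moves $O$ by $o(h_1)$. We glue the fields pointing away from $O$, which differ by $o(V)$. Here $r\ge0$ and $h=h_1(1+r/T)$.
\item[(C)] \textit{Cone.} We are in the second situation. We proceed as in (H), with $O$ the developed vertex and $T=h_1$. The local fields differ by $o(1)$.
\end{itemize}

Since $r\ll1$, the Jacobi field $\partial_fG$ is $\partial_fe+r\nabla_fu$ up to $o(h)$. By the Gauss lemma it is perpendicular to the geodesics up to $o(h)$. So, at scale $h$, the surface $G(\cdot,r)$ is infinitesimally close to a flat or spherical surface $F_r$. In cases (H) and (C) we have $F_r=F$. In case (W), $F_r$ is a small perturbation of $F$, and its holonomy around the $j$--th hole is centred at the standard part of $(c_j+rw_j)/h_1$.

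\begin{lemma}\label{pencil}
Assume Proposition~\ref{tube} for the groups $I_j$, and let $\omega$ be small enough. For as long as the time stays in an interval on which $I$ is a cluster (in case {\rm(C)}, in the neck), the following hold.

The pencil misses $\Sigma$, and $\tau(G(f,r))=t_1+r+o(h+|r|)$. In the picture at that time and at scale $h$, it embeds $F_r$ in the cross--section, and the $j$--th hole is a disc that contains exactly the strands of $I_j$. Each $I_j$ remains a cluster, and the geodesics over the $j$--th boundary circle stay in its shell. In cases {\rm(H)} and {\rm(C)}, $R_j=o(h)$.
\end{lemma}

\begin{proof}
We treat $r\geq0$. Let $r^*$ be the supremum of the values up to which the following conditions hold.
\begin{itemize}
\item[(a)] The pencil misses $\Sigma$.
\item[(b)] Each $I_j$ is a cluster on the time interval traversed, and the geodesics over the $j$--th boundary circle stay in its shell. In cases (W) and (H), those over the outer circle stay in the shell of $I$.
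\end{itemize}
To make (b) internal in case (C), we replace $R_j\ll t$ by $R_j\le\lambda t$, for a fixed infinitesimal $\lambda\gg R_j(t_1)/t_1+|E_j|^{1/2}$. In the other cases $R_j\leq R\ll t$ is automatic.

Take any $r\le r^*$ and look at the picture at scale $h$. In cases (W) and (H), the geodesics of the pencil make an infinitesimal angle with the axis of $I_j$, which is vertical in every picture. In case (C) they issue from the vertex, so they are radial. Hence $\tau$ grows along them at rate $\approx1$, and $G$ induces a local isometry from $F_r$ into the non--singular part of the cross--section $D$.

By (b), the cylindrical coordinates of the boundary curves can be read off from the developed pencil. Each of them is a simple closed curve going once around its shell, with polar radius close to $\eta$, or to $10K$ for the outer one. Attach to $F_r$ the discs that the inner curves bound in $D$. We obtain a local homeomorphism from a disc to a plane that is injective on the boundary, or else from a sphere to a sphere. In either case it is an embedding.

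By \eqref{speed} for $I_j$, the ratio $R_j/h$ is at most $C(\e)\omega+o(1)$ in case (W). It is infinitesimal in cases (H) and (C), and in case (C) we get $R_j\ll\lambda t$. Because $F_r$ is embedded, the distances between the groups, divided by $h$, are close to their initial values. So if $\omega$ is small, (a) and (b) hold at $r^*$ with room to spare. Thus they never fail.
\end{proof}

\subsection{Proof of Proposition~\ref{tube}}

We use induction on $|I|$. If $|I|=1$, the axis is the strand itself, and the shortest path from a point of the shell to $\Sigma$ is the normal segment. The strand has finite length and the sides of the rectangles are not infinitesimal, so a sector meets finitely many tiles.

Let $|I|\ge2$. Enlarge $J$ to $J^+$ by adding the interval of radius $2S(t)/K$ about each $t\in J$. The picture at that scale shows that $R\ll t$ and $S\ge K^3R/2$ on $J^+$, and also for any finite multiple of $R$ beyond it. This is all that the preceding arguments require of $I$ itself.

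\smallskip
\textit{Step 1. One window.} Let $t_1\in J^+$, and let $V$ be as in (W). By Lemma~\ref{pencil}, formula \eqref{deficit} and the inductive hypothesis, for $|t-t_1|\le\omega R(t_1)/2V$ we have $R(t)\asymp R(t_1)$ and
\begin{equation}\label{window}
A(t)=Q(t)+o(R(t_1)^2),\qquad Q(t)=H\bigl(c+(t-t_1)w\bigr)+\sum_jq_j(t).
\end{equation}
All summands of $Q$ are non--negative polynomials of degree at most two. By \eqref{energy}, the coefficient of $t^2$ in $Q$ is $E+o(|E|)+O(R(t_1)^2)$.

\smallskip
\textit{Step 2. The rebound.} Let $R$ attain its minimum $R_0$ on $J^+$ at $t_0$. Let $q$ be the polynomial $Q$ of the window at $t_0$. Put
$$V=|E|^{1/2}+\frac{R_0}{\max J^+},\qquad s=\frac{V(t-t_0)}{R_0}.$$
Then $R_0\ll V\ll1$. At any time when $R\asymp R_0$, the window has non--infinitesimal length in the variable $s$. On an interval of finite $s$--length consisting of such times, the standard part of $A/R_0^2$ is thus locally a polynomial in $s$. So it equals the standard part of $q/R_0^2$.

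It follows that $R\asymp R_0$ for all finite $s$. Otherwise, for each standard $L>1$ consider the first time at which $R=LR_0$. By \eqref{AR}, the polynomial $q/R_0^2$ would be unbounded on a fixed finite range of $s$, although its coefficients are finite.

We conclude that $A\approx q$ for finite $s$, and that every finite range of $s$ is covered by finitely many windows.

\smallskip
\textit{Step 3. The expansion.} Suppose that $s$ takes infinite positive values on $J^+$. Negative values are treated in the same way. Then $V^2\approx|E|$, and since $q\ge0$ we have $V^2\approx E$. By Step 2 and \eqref{AR},
$$C_1^{-1}R_0(1+s)\le R(t)\le C_1R_0(1+s)$$
for all finite $s\ge0$, with a standard $C_1$. By overspill this holds up to some infinite $s^*$.

Take $t_1$ with $s(t_1)\le s^*$ infinite, and write $t=t_0+\xi(t_1-t_0)$. At each standard $\xi\in(0,1]$ the window has non--infinitesimal length in the variable $\xi$. So the standard part of $A/R(t_1)^2$ is a single polynomial in $\xi$ on $(0,1]$. It is $O(\xi^2)$ as $\xi\to0$, and its leading coefficient is given by Step 1. Therefore $A(t_1)\approx E(t_1-t_0)^2$, and the polynomial $Q$ of the window at $t_1$ satisfies $Q(t_0)=o(R(t_1)^2)$.

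The same is then true of each summand in \eqref{window}. For the first summand, this says that all axes pass within $o(R(t_1))$ of one point at height $t_0-t_1$. Each $q_j$ is non--negative and is $o(R(t_1)^2)$ both at $t_0$ and at $t_1$. So its leading coefficient is $o(E)$, and $E_j=o(E)$.

Thus we are in case (H), with $T\approx t_1-t_0$. By Lemma~\ref{pencil}, a single pencil runs from $t_1$ to the end of $J^+$, and along it
$$A(t)\approx A(t_1)\Bigl(\frac{t-t_0}{t_1-t_0}\Bigr)^2\approx E(t-t_0)^2\approx q(t).$$
Since $s(t_1)$ may be any sufficiently small infinite number, part (1) is proved.

\smallskip
\textit{Step 4. Tameness.} Consider a pencil of type (W) or (H). Let $\widetilde F_0$ be a compact subset of the universal cover of $F$, of polar radius at most $9K$. Let $W\subset\widetilde X$ be swept out by the geodesics over $\widetilde F_0$.

In the picture at scale $h$, a shortest path from $W$ to $\Sigma$ is horizontal and has bounded length. So it stays over a fixed compact set $\widetilde F_1$ until it reaches the boundary of a hole. Over $\widetilde F_1$ these boundaries consist of geodesic segments in the shells of the groups, starting from a compact set. They lie in finitely many translates of sectors, which are tame by induction. By (R), $W$ is tame. The holes lie in the tubes of the groups, which have finite $N$.

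Call the part of the tube where $d(x,\sigma(t))\le4KR(t)$ the \textit{core}. Over the time range of one pencil, the core is covered by the projection of such a set $W$ and by the holes. So it has finite $N$. Moreover, the part of a sector inside the core lies in finitely many translates of $W$. Indeed, $\varphi$ is bounded along the geodesics of the pencil in the shell, and the deck transformation shifts $\varphi$ by a non--infinitesimal amount.

Let $m(s)$ be the sum of two numbers for the times beyond $s$: the value of $N$ on the core, and the number of tiles that meet the sector $\{|\varphi|\le2\pi\}$ inside the core. By Step 3, $m(s)$ is finite for all infinite $s\le s^*$. By (U) it is finite for some finite $s$. The remaining range is covered by finitely many windows. So over all of $J^+$ the core has finite $N$, and sectors inside it are tame.

Finally, a shortest path to $\Sigma$ from a point of the shell over $J$ stays in the enlarged shell over $J^+$ until it enters the core. On the way $\varphi$ changes by at most $\pi$. By (R), all sectors are tame, and part (2) follows. \qed

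\section{Proof of the finiteness theorem}

Energies of clusters are infinitesimal. So in a neck the link of $Y(p,t)$ has area $4\pi-\sum_i\delta_i$, up to an infinitesimal, where the sum is over all strands. Since $\Sigma$ has finitely many components and $\delta_i\geq\e$, the vertex densities of all such cones lie in one \textit{finite} set $\mathcal{D}\subset(0,1]$.

By overspill, every tangent cone of a picture comes from a neck, and so does the asymptotic cone of any picture at an infinitesimal scale. Hence all densities, and all asymptotic volume ratios, belong to $\mathcal D$.

For $z\in X\setminus\Sigma$, let $n(z)$ be the number of tiles that meet the ball of radius $d(z,\Sigma)/2$ about a lift of $z$. Let $y$ be a singular point of a picture at scale $r$, represented by $x\in X$. We call $y$ \textit{good} if, for some standard $\rho>0$, the ball $B(x,\rho r)$ has finite $N$, and $n(z)$ is finite for every $z$ in this ball with $d(x,z)\asymp r$ and $d(z,\Sigma)\ge d(x,z)/2$.

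\begin{lemma}\label{spread}
Suppose that $Y=Y(x,r)$ has singular points and that all of them are good. Then for every standard $L$ the ball $B(x,Lr)$ has finite $N$, and $n(z)$ is finite for all $z$ in it with $d(z,\Sigma)\asymp r$.
\end{lemma}

\begin{proof}
We work in units of $r$. Let $B$ be the lifted ball used to define $n(z)$. The shortest paths from $B$ to $\Sigma$ end in a compact subset of $\Sigma_Y$. Cover this set by finitely many balls $B(y_j,\rho_j/10)$, where $\rho_j<d(z,\Sigma)/2$ is as in the definition of a good point.

If a path ends in the $j$--th ball, consider its point $z'$ at distance $\rho_j/2$ from the end. Then $d(z',\Sigma)\ge d(z',y_j)/2$, so $n(z')$ is finite. Up to $z'$ the path has bounded length and stays in a compact non--singular part of $Y$. So the lifts of all these points $z'$ lie in finitely many tame balls, and $B$ is tame by (R).

Any compact ball of $Y$ is covered by finitely many such balls $B$ and finitely many neighbourhoods of good points. Hence it has finite $N$.
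\end{proof}

\begin{lemma}\label{good}
Every singular point of every picture is good.
\end{lemma}

\begin{proof}
We use downward induction on the density $\theta\in\mathcal D$ of the point. Let it be the base point of $Y(x,r)$, and let $Z$ be its tangent cone. By overspill there is $r_1\ll r$ such that $Y(x,t)=Z$ whenever $r_1=O(t)$ and $t\ll r$.

\smallskip
\textit{Case 1: $Z$ contains a line.} Then $Z=C_\beta\times\R$. For $r_1\le t\ll r$, choose $p$ at distance $t$ from $x$ on the singular line of this picture. Then $[t/2,2t]$ is a neck at $p$, and the strands on the ray through $x$ form a cluster with $S\asymp t$.

By Proposition~\ref{tube}, $B(x,t/2K)$ has finite $N$. Also $n(z)$ is finite if $d(x,z)=t/10K$ and $d(z,\Sigma)\ge d(x,z)/2$, because the ball about $z$ lifts to a sector. This holds for all such $t$. By (U) both conclusions extend up to a standard multiple of $r$, so the point is good.

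\smallskip
\textit{Case 2: $Z$ contains no line.} Then the vertex is the only point of $Z$ of density at most $\theta$. Choose a standard $\theta^*>\theta$ below the next element of $\mathcal D$. Let $r_0$ be the infimum of the radii $r'$ such that $\Theta(p,r')\le\theta^*$ for some $p$ with $d(p,x)\le r_1$. Let $p$ realise it. Then $r_0\ll r_1$, and therefore $d(p,x)\ll r_1$.

For $r_0\ll t\ll r$ we have $\Theta(p,t)\approx\theta$. Indeed, it is at least $\theta-o(1)$ by monotonicity. It is at most $\theta+o(1)$ because the asymptotic volume ratio of $Y(p,r_0)$, or the density at $p$ if $r_0=0$, lies in $\mathcal D$ and is at most $\theta^*$. Hence $[a,b]$ is a neck at $p$ whenever $r_0\ll a\le b\ll r$.

If $r_0=0$, this neck has only two strands. Then the link of $Z$ is a suspension and $Z$ contains a line, which is excluded. So $r_0>0$. The picture $Y(p,r_0)$ has singular points, and by the minimality of $r_0$ all its densities are at least $\theta^*$. By induction, Lemma~\ref{spread} applies to it.

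Call $z$ \textit{clear} if $d(z,\Sigma)\ge\tau(z)/3$. Let $\nu(a)$ be one more than the maximum of $n(z)$ over the clear points with $\tau(z)=3a/2$, and $\nu(a)=1$ if there are none.

Fix $r_0\ll a\le b/10$ with $b\ll r$, and take the pencil of type (C) from time $a/2$ to time $5b$. Let $W$ be the part of the lifted pencil over a compact set $\widetilde F_0$, for times in $[2a,2b]$. We claim that $W$ meets $O(\nu(a))$ tiles.

Follow a shortest path from $W$ to $\Sigma$ until it enters a hole or reaches a clear point with $\tau=3a/2$. One of these happens before it leaves $\{a\le\tau\le5b\}$, because from a point with $\tau=3a/2$ that is not clear the remaining length is less than $a/2$.

The path develops onto a straight segment, which is seen from $O$ as an arc of a great circle of length less than $\pi$. Over any compact subset of $\widetilde F$, the direction of $G(f,\cdot)$ seen from $O$ is infinitesimally close to the image of $f$ under the spherical developing map. So the path stays over the compact $4$--neighbourhood $\widetilde F_1$ of $\widetilde F_0$.

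Over $\widetilde F_1$, the boundaries of the holes are tame by Lemma~\ref{pencil} and Proposition~\ref{tube}. The clear points with $\tau=3a/2$ over $\widetilde F_1$ lie in finitely many balls, each of which meets fewer than $\nu(a)$ tiles. The claim follows from (R).

The holes lie in tubes with finite $N$. Hence $N(\{5a\le\tau\le b\})=O(\nu(a)^2)$, and $n(z)=O(\nu(a))$ for every clear $z$ in this annulus. Divide the sum of the first quantity and the maximum of the second by $\nu(a)^2$. This internal function of $a/r_0$ is finite at all infinite arguments in our range. By (U), it is finite for some finite $a/r_0\geq1$.

For that $a$, Lemma~\ref{spread} shows that $\nu(a)$ and $N(B(p,5a))$ are finite, and so is $n(z)$ for all clear $z$ with $r_0\le\tau(z)\le5a$. Therefore $N(B(p,b))$ is finite, and so is $n(z)$ for all clear $z$ with $r_0\le\tau(z)\le b$. This holds for all $b$ with $r_0\ll b\ll r$. By (U) it holds for some standard multiple of $r$, and the point is good.
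\end{proof}

Applying Lemmas~\ref{spread} and~\ref{good} to the compact picture $Y(x,1)$, we see that $N(X)$ is finite. This contradiction proves Theorem~\ref{main}, and with it Theorem~\ref{euclid}. \qed

\section{Some examples}

\subsection{Two--bridge knots}

Every hyperbolic two--bridge knot has a Euclidean cone structure with angle in $[2\pi/3,\pi)$ \cite{Porti-two-bridge}. There are infinitely many such knots, so the lower bound on volume cannot be omitted from Theorem~\ref{main}. Along any infinite sequence of them, $\Vol X/(\diam X)^3$ tends to zero.

\subsection{Turk's head links}

The cone--manifold $6^2_2(\alpha,\beta)$, with $\alpha,\beta\le4\pi/3$, is Euclidean when $\cos(\alpha/2)+\cos(\beta/2)=1/2$, see \cite[\S5.2]{AKM}. Take $\beta=2\pi/n$ and pass to the $n$--fold cyclic cover branched over the second component. We obtain a Euclidean structure on the closure of the $3$--braid $(\sigma_1\sigma_2^{-1})^n$, with
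$$\cos\frac{\alpha_n}{2}=\frac12-\cos\frac{\pi}{n}.$$
For $n=2$ this is the figure--eight knot with angle $2\pi/3$, and for $n=3$ it is the Borromean rings with angle $\pi$. For $n\ge4$ the angle exceeds $\pi$, and it tends to $4\pi/3$. These structures are outside the range of \cite{BLP}, but Theorems~\ref{main} and~\ref{euclid} apply to them. In particular, this family collapses as well.

\subsection{Two strands}

Let $\alpha>\pi$, and consider two singular lines of defect $\delta=2\pi-\alpha$ in a Euclidean cone--manifold, at distance $d$ and making a small angle $\vartheta$. The distance $d$ may be arbitrarily small without any collapse, which is why compactness fails beyond $\pi$. To leading order in $\vartheta$,
$$A(t)=\mu\,(d^2+\vartheta^2t^2),\qquad E=\mu\vartheta^2,\qquad \mu=\tfrac12\tan\tfrac{\delta}{2}.$$
The two strands turn around each other essentially during the time $|t|=O(d/\vartheta)$, and then recede linearly. Proposition~\ref{tube} says that a cluster of any number of strands behaves in the same way.

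\end{document}
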